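# Delocalization of Chiral Floquet Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary of a periodically driven, localized, two-dimensional spin system is modelled by an automorphism of a spin chain, which may have a nonzero Gross–Nesme–Vogts–Werner index. We prove that such a boundary is never localized, whatever the disorder and the interactions. A fixed fraction of the weight of the observables at any given cut escapes ballistically. There is no complete set of conserved "l-bits", even if these are not required to be local in any sense. At infinite temperature, the Floquet operator has continuous spectrum on the whole unit circle, with a component of positive packing dimension.

The proofs rest on a virial theorem in which the conjugate observable is a mutual information. We also show that the conclusions fail if no rate of decay is imposed on the tails of the dynamics.

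## 1 Introduction

A periodically driven two-dimensional system can be localized in the bulk and still move quantum information along its boundary, in one direction and at a quantized rate [PFMPV]. One period of the boundary dynamics is an automorphism $\alpha$ of the observables of a spin chain. The rate is the index, $\operatorname{ind}\alpha$, introduced in [GNVW]. A translation of $d$-level spins by one site has index $\pm\log d$. Composing it with the evolution generated by a short-range Hamiltonian, however strongly disordered, leaves the index unchanged.

One expects a nonzero index to prevent localization, as a nonzero Hall conductance does at the edge of a quantum Hall sample. For a single particle this is well understood. Positive commutator estimates give extended Hall edge states [MMP], [FGW]. A one-dimensional quantum walk with nonzero index has absolutely continuous spectrum on the whole circle [ABJ].

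Much less is known for interacting systems. Many-body localization is usually described by a complete set of conserved dressed spins, the *l-bits* [SPA], [HNO]. The argument of [PFMPV] excludes l-bits that are *uniformly local*, and [RWW] extends the index to automorphisms with uniformly decaying tails. In an infinite disordered chain, however, uniform locality is not expected, because resonant regions of every size occur [Imb]. It is also known that the index bounds the operator entanglement of $\alpha^n$ from below [GPC]. That bound involves all the spins in a light cone, and it does not say that any given observable moves. Operator spreading in random circuits with nonzero index is studied in [GNP]. As far as we know, it has remained open whether the index alone forces a given local observable to spread, forces continuous spectrum, or excludes l-bits with uncontrolled tails.

The *main result* of this paper answers these three questions affirmatively. Take the observables in a fixed block of sites around a cut, and follow them for $n$ periods. We show that their orbit cannot be approximated by any algebra of dimension at most $e^{n|\operatorname{ind}\alpha|/2}$. No translation invariance or randomness is assumed. Ballistic spreading, absence of l-bits and continuous spectrum follow from three different choices of the algebra.

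The one-particle virial argument compares two facts: the probability of being to the right of a cut is bounded, and the index makes it increase. We replace this probability by the mutual information between the right half-chain and a finite reference system. The mutual information is bounded in terms of the size of the reference system. It changes by almost exactly $2\operatorname{ind}\alpha$ in each period during which the block at the cut can be recovered from the reference system.

The virial method is that of [Mou]. Formulas for the index in terms of mutual information appear in [DDP], [GPC], [RWW]. The new ingredient is a version of these formulas for an *arbitrary* reference system, with an error that does not depend on its size (Proposition 3.2).

Our results concern the infinite temperature state. In one respect they fall short of the one-particle theory: we do not prove that the spectrum has an absolutely continuous component.

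*Organization of the paper.* Section 2 defines the model and states the results. Section 3 presents the virial theorem, and Section 4 derives the results from it. The entropy estimates behind the virial theorem are proved in Section 5. Section 6 contains the proofs of two propositions stated in Section 2.

## 2 Definition of the model and main results

### 2.1 Definition of the model

#### 2.1.1 The algebra of observables

Let $\mathfrak A=\bigotimes_{x\in\mathbb Z}M_{d_x}(\mathbb C)$, with $2\le d_x\le d$, and let $\mathfrak A_\Lambda$ be the subalgebra belonging to $\Lambda\subset\mathbb Z$. The infinite temperature state is the normalized trace $\tau$. We write $\mathfrak M$ for the weak closure of $\mathfrak A$ in the GNS representation of $\tau$, and $\mathcal H=L^2(\mathfrak M,\tau)$, with norm $\|a\|_2=\tau(a^*a)^{1/2}$.

All subalgebras are unital $*$-subalgebras, and $P\vee Q$ is the von Neumann algebra generated by $P$ and $Q$. The trace-preserving conditional expectation onto a von Neumann subalgebra $Q$ is denoted by $E_Q$. It extends to an orthogonal projection on $\mathcal H$. A *matrix factor* is a subalgebra $Q\cong M_n(\mathbb C)$, and we then put $|Q|=n$. We abbreviate
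$$
C_r=\mathfrak A_{(-r,r]},\qquad E_r=E_{C_r},\qquad R_x=\big(\mathfrak A_{(x,\infty)}\big)'',\qquad R=R_0 .
$$

#### 2.1.2 The dynamics and its index

One period of the dynamics is an automorphism $\alpha$ of $\mathfrak M$. It preserves $\tau$, so $Ua=\alpha(a)$ defines a unitary operator on $\mathcal H$, the *Floquet operator*. Our general assumption involves only the cut between the sites $0$ and $1$.

**(A)** There are an integer $r_0\geq 1$, a matrix factor $D\subset C_{r_0}$ and a unitary $u\in\mathfrak M$ such that
$$
\alpha(R)=u\,(D\vee R_{r_0})\,u^*, \tag{1}
$$
$$
\sum_{r\ge1}\|u-E_ru\|_2<\infty . \tag{2}
$$

We define
$$
\operatorname{ind}\alpha=\log|D|-\log|\mathfrak A_{(0,r_0]}| . \tag{3}
$$
This number does not depend on the choices made in (A); see Remark 1 in Section 3.

A *quantum cellular automaton* (QCA) of range $r$ is an automorphism $\beta$ of $\mathfrak A$ with $\beta(\mathfrak A_{\{x\}})\subset\mathfrak A_{[x-r,x+r]}$ for all $x$. A *short-range drive* is an automorphism $\alpha=\beta\circ\gamma_1$, where $\beta$ is a QCA and $\gamma_s$ is the Heisenberg evolution generated by
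$$
H(s)=\sum_Z\Phi(s,Z),\qquad 0\le s\le1 .
$$
Here $Z$ runs over finite intervals, $\Phi(s,Z)\in\mathfrak A_Z$ is selfadjoint and piecewise continuous in $s$, and $\sup_{s,Z}e^{a|Z|}\|\Phi(s,Z)\|<\infty$ for some $a>0$. The interaction is otherwise arbitrary.

**Proposition 2.1.**

(a) *A QCA of range $r$ satisfies (A) with $u=1$ and $r_0=r$. The number (3) is the logarithm of its index in the sense of [GNVW], and hence is the same at every cut.*

(b) *A short-range drive $\alpha=\beta\circ\gamma_1$ satisfies (A) at every cut, with $\operatorname{ind}\alpha=\operatorname{ind}\beta$. The terms in (2) decay exponentially, uniformly in the position of the cut. Moreover, there are $\lambda,\Gamma>0$, independent of the cut, such that*
$$
\|(1-E_\ell)\alpha^t(a)\|\le 3\,e^{\Gamma t-\lambda(\ell-\rho)}\|a\|,\qquad a\in C_\rho,\quad t,\ell\ge0 . \tag{4}
$$

The proof is given in Section 6.

#### 2.1.3 Measures of localization

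Given $r$, put $N=|C_r|$ and choose an orthonormal basis $e_1,\dots,e_{N^2}$ of $C_r$ consisting of unitaries. For a finite-dimensional subalgebra $B\subset\mathfrak M$, set
$$
\varepsilon_t(B)=\frac1{N^2}\sum_k\|(1-E_B)\,\alpha^t(e_k)\|_2^2,\qquad
\overline\varepsilon_n(B)=\frac1n\sum_{t=0}^{n-1}\varepsilon_t(B). \tag{5}
$$
Thus $\varepsilon_t(B)$ is the fraction of the weight of the block $C_r$ that lies outside $B$ after $t$ periods. We denote by $\mu$ the average over $k$ of the spectral measures of $U$ in the vectors $e_k$. It is a probability measure on the circle $\mathbb T$.

We say that $\alpha$ *has l-bits* if there are mutually commuting matrix factors $T_1,T_2,\dots$ that generate $\mathfrak M$, and maximal abelian subalgebras $Z_i\subset T_i$ that are fixed pointwise by $\alpha$. The $T_i$ need not be close to local algebras at any prescribed rate, and they need not lie in $\mathfrak A$.

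### 2.2 Results on delocalization

Throughout, we write $\iota=|\operatorname{ind}\alpha|$.

**Theorem 2.2 (Escape from small algebras).** *Assume (A) and $\iota>0$. There is an $r$ such that, for every $n\ge1$ and every finite-dimensional subalgebra $B\subset\mathfrak M$ with $\log\dim B\le\iota n/2$,*
$$
\overline\varepsilon_n(B)\ \ge\ c:=\Big(\frac{\iota}{2\log 2N}\Big)^2 . \tag{6}
$$
*In particular, (6) holds for $B=\mathfrak A_\Lambda$ whenever $\Lambda$ has at most $\iota n/(4\log d)$ sites. For a QCA, one may take $r$ to be its range.*

**Theorem 2.3 (Absence of many-body localization).** *If $\alpha$ satisfies (A) and $\iota>0$, then $\alpha$ does not have l-bits.*

Let $\mathcal H_c$ be the orthogonal complement of the eigenvectors of $U$, and let $\Delta(\theta,\ell)$ be the open arc with centre $\theta$ and radius $\ell$.

**Theorem 2.4 (Spectrum of the Floquet operator).** *Assume (A) and $\iota>0$, and take $r,c$ from Theorem 2.2.*

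(a) *The continuous part of $\mu$ has mass at least $c$.*

*If $\alpha$ is a short-range drive, then in addition:*

(b) *The spectrum of the restriction of $U$ to $\mathcal H_c$ is the whole unit circle.*

(c) *There is a $\delta>0$ such that*
$$
\limsup_{\ell\to0}\frac{\log\mu(\Delta(\theta,\ell))}{\log\ell}\ge\delta
$$
*on a set of $\mu$-measure at least $c/36$. Thus $\mu$ has a component of positive packing dimension.*

*Remark.* Theorem 2.3 is not a consequence of Theorem 2.4. Interacting l-bits dephase, and this alone can produce continuous spectrum.

The summability condition (2) cannot be replaced by mere convergence to zero, even in the operator norm.

**Proposition 2.5.** *Let $S$ be the translation by one site on a chain of qubits. There is a unitary $u\in\mathfrak A$ such that $\operatorname{Ad}u\circ S$ has l-bits and its Floquet operator has pure point spectrum.*

This follows from a theorem of Kishimoto; see Section 6. It shows that Theorems 2.2–2.4 do not follow from the topological invariance of the index alone.

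## 3 The virial theorem

### 3.1 The conjugate observable

Let $B\subset\mathfrak M$ be finite-dimensional, and let $Q\subset\mathfrak M$ be any von Neumann subalgebra. The two algebras need not commute. However, right multiplication by $B$ commutes with left multiplication by $Q$ on $\mathcal H$. The vector $1\in\mathcal H$ therefore defines a state
$$
\sigma(b^{\rm op}\otimes q)=\tau(qb)\qquad\text{on } B^{\rm op}\otimes Q . \tag{7}
$$
Physically, $B^{\rm op}$ is a reference system that purifies $B$. If $\{b_j\}$ is an orthonormal basis of $B$, the density of $\sigma$ with respect to $\tau\otimes\tau$ is
$$
h_Q=\sum_j (b_j^*)^{\rm op}\otimes E_Q(b_j)\ \ge 0 .
$$
The *mutual information* is
$$
I(B:Q)=(\tau\otimes\tau)(h_Q\log h_Q).
$$
Both marginals of $\sigma$ are equal to $\tau$. For finite-dimensional $Q$, this is therefore the usual quantity $S(B)+S(Q)-S(BQ)$, evaluated in the state $\sigma$.

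**Proposition 3.1.**

(a) $0\le I(B:Q)\le\log\dim B$.

(b) *$I(\vartheta(B):\vartheta(Q))=I(B:Q)$ for every automorphism $\vartheta$ of $\mathfrak M$.*

(c) *If $E_{Q_m}b\to E_Qb$ in $\mathcal H$ for all $b\in B$, then $I(B:Q_m)\to I(B:Q)$.*

*Proof.* Jensen's inequality gives $0\le I(B:Q)\le\log\|h_Q\|_2^2$, and $\|h_Q\|_2^2=\sum_j\|E_Qb_j\|_2^2\le\dim B$. Part (b) is clear. In (c), the densities are uniformly bounded and converge in $L^2$, so it suffices to approximate $x\log x$ uniformly by polynomials. $\blacksquare$

### 3.2 The commutator estimate and the virial theorem

The next proposition takes the place of a positive commutator estimate. Its essential feature is that the error does not involve the dimension of $B$.

**Proposition 3.2.** *Assume (A). For every $\kappa>0$ there is an $r$ such that, for all finite-dimensional $B\subset\mathfrak M$,*
$$
\big|\,I(B:\alpha(R))-I(B:R)-2\operatorname{ind}\alpha\,\big|\ \le\ \kappa+2\log(2N)\sqrt{\varepsilon_0(B)} . \tag{8}
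$$
*The choice of $r$ depends only on $\kappa$, $d$, $r_0$ and a summable majorant of the terms in (2). If $u=1$, then (8) holds with $\kappa=0$ and $r=r_0$.*

The proof is given in Section 5.

**Theorem 3.3 (Virial theorem).** *Let $\kappa$ and $r$ be as in Proposition 3.2. For all $n\ge1$ and all finite-dimensional $B\subset\mathfrak M$,*
$$
2\iota\ \le\ \kappa+\frac{\log\dim B}{n}+2\log(2N)\sqrt{\overline\varepsilon_n(B)} . \tag{9}
$$

*Proof.* Put $a_t=I(B:\alpha^t(R))$ and $B_t=\alpha^{-t}(B)$. By Proposition 3.1(b),
$$
a_{t+1}-a_t=I(B_t:\alpha(R))-I(B_t:R).
$$
Also $\varepsilon_0(B_t)=\varepsilon_t(B)$. We apply (8) to $B_t$, sum over $0\le t<n$, and use the concavity of the square root. This gives
$$
|a_n-a_0-2n\operatorname{ind}\alpha|\le n\kappa+2n\log(2N)\sqrt{\overline\varepsilon_n(B)} .
$$
By Proposition 3.1(a), $|a_n-a_0|\le\log\dim B$. $\blacksquare$

*Remarks.* 1) Take $B=C_m$ with $m\ge r$ in (8). Then $\varepsilon_0(B)=0$, and we find
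$$
2\operatorname{ind}\alpha=\lim_{m\to\infty}\big[I(C_m:\alpha(R))-I(C_m:R)\big].
$$
Hence (3) depends only on $\alpha$.

2) Voiculescu's approximation entropy $ha_\tau(\alpha)$ is defined as follows [Voi]. For a finite set $F\subset\mathfrak M$ and $\eta>0$, take the smallest rank of a finite-dimensional subalgebra containing $F\cup\dots\cup\alpha^{n-1}(F)$ up to an error $\eta$ in $\|\cdot\|_2$. Then take its exponential growth rate in $n$, and the supremum over $F$ and $\eta$.

Since $\dim B\le(\operatorname{rank}B)^2$, inequality (9) with $F=\{e_k\}$ gives $ha_\tau(\alpha)\ge\iota-\kappa/2-\eta\log 2N$. Letting $\eta\to0$ and then $\kappa\to0$, we obtain
$$
ha_\tau(\alpha)\ \ge\ |\operatorname{ind}\alpha| .
$$
Translations give equality.

## 4 Proofs of Theorems 2.2–2.4

### 4.1 Proof of Theorem 2.2

Take $\kappa=\iota/2$ in Theorem 3.3. If $\log\dim B\le\iota n/2$, then (9) gives $\iota\le2\log(2N)\sqrt{\overline\varepsilon_n(B)}$, which is (6). The remaining statements follow from $\dim\mathfrak A_\Lambda\le d^{2|\Lambda|}$ and Proposition 2.1(a). $\blacksquare$

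### 4.2 Proof of Theorem 2.3

Suppose that $\alpha$ has l-bits. We construct algebras of polynomial dimension that violate (6).

Choose $m$ so large that $T=T_1\vee\dots\vee T_m$ satisfies $\|e_k-E_Te_k\|_2\le\sqrt c/2$ for all $k$. Let $\nu=|T|$, and let $\{f_{ab}\}$ be matrix units of $T$ with $f_{aa}\in Z_1\vee\dots\vee Z_m$. We have $\mathfrak M=T\otimes\mathfrak M_1$, where $\mathfrak M_1=\bigvee_{i>m}T_i$. The algebra $\mathcal Z=\bigvee_{i>m}Z_i$ is the diagonal of this infinite tensor product, so it is maximal abelian in $\mathfrak M_1$.

Since $\alpha$ fixes $f_{aa}$ and $f_{bb}$, we have $\alpha(f_{ab})=f_{ab}\otimes z_{ab}$ with a unitary $z_{ab}\in\mathfrak M_1$. Since $f_{ab}$ commutes with $\mathcal Z$, which is fixed pointwise, $z_{ab}$ commutes with $\mathcal Z$ as well. Hence $z_{ab}\in\mathcal Z$, and
$$
\alpha^t(f_{ab})=f_{ab}\otimes z_{ab}^{\,t}.
$$

Given $n$, choose unitaries $y_{ab}\in\mathcal Z$ whose spectra consist of $n^2$-th roots of unity, with $\|y_{ab}-z_{ab}\|\le2\pi/n^2$. Let $B_n$ be the algebra generated by $T$ and all the $y_{ab}$. Then $\dim B_n\le\nu^2n^{2\nu^2}$, so $\log\dim B_n\le\iota n/2$ for large $n$.

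On the other hand, $\|y_{ab}^t-z_{ab}^t\|\le2\pi/n$ for $t<n$. Therefore $\varepsilon_t(B_n)^{1/2}\le\sqrt c/2+O(1/n)$, uniformly in $t<n$. This contradicts (6). $\blacksquare$

### 4.3 Proof of Theorem 2.4(a)

Write $e_k=e_k^{p}+e_k^{c}$, with $e_k^c\in\mathcal H_c$ and $e_k^p\perp\mathcal H_c$. The mass of the continuous part of $\mu$ is $m_c=N^{-2}\sum_k\|e_k^c\|_2^2$.

The orbit of $e_k^p$ under $U$ is relatively compact, and $E_\ell\to1$ strongly. Hence $\sup_t\|(1-E_\ell)U^te_k^p\|_2\to0$ as $\ell\to\infty$, and
$$
\sup_t\varepsilon_t(C_\ell)^{1/2}\le m_c^{1/2}+o(1).
$$
For each fixed $\ell$, inequality (6) applies to $B=C_\ell$ once $n$ is large. Thus $m_c\ge c$. $\blacksquare$

### 4.4 Proof of Theorem 2.4(b)

*Step 1: no nonzero power of $\alpha$ is inner.* By Propositions 2.1(b) and 3.2, Theorem 2.2 holds at every cut $x$, with the same $r$ and with $c$ bounded below by some $c_0>0$.

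Suppose that $\alpha^m=\operatorname{Ad}w$, with $w\in\mathfrak M$ and $m\ge1$. Approximating $w$ in $\|\cdot\|_2$ by local elements shows that $\|\alpha^m(e)-e\|_2\to0$ as $x\to\infty$, uniformly over unitaries $e\in\mathfrak A_{(x-r,x+r]}$.

By (4), there is an $L$, independent of $x$, such that $\alpha^s(e)$ lies within $\sqrt{c_0}/2$ of $B=\mathfrak A_{(x-L,x+L]}$ for $0\le s<m$. Fix $n\ge8L\log d/\iota$ and let $x\to\infty$. Then $\limsup\overline\varepsilon_n(B)\le c_0/4$, which contradicts (6) at the cut $x$.

*Step 2: central eigenoperators.* Let $\mathfrak M^\omega$ be a tracial ultrapower of $\mathfrak M$. We use the following result of Connes ([Con], Theorems 2.1.3 and 3.2.2).

> If all nonzero powers of an automorphism $\alpha$ of the hyperfinite $\mathrm{II}_1$ factor $\mathfrak M$ are outer, then for every $\zeta\in\mathbb T$ there is a unitary $z\in\mathfrak M'\cap\mathfrak M^\omega$ with $\alpha(z)=\zeta z$.

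We call such a $z$ a *central eigenoperator* with eigenvalue $\zeta$.

*Step 3.* The bounded eigenvectors of $U$ span a $*$-algebra; let $K$ be its weak closure. By the mean ergodic theorem, bounded eigenvectors are dense in each eigenspace. Hence $\mathcal H_c=L^2(K)^\perp$, and this space is nonzero by part (a).

Suppose that an open arc $J$ is disjoint from the spectrum of $U$ on $\mathcal H_c$. For a smooth function $g$ on $\mathbb T$, the operator $g(U)=\sum_j\hat g(j)\alpha^j$ acts on $\mathfrak M$ and on $\mathfrak M^\omega$. If $g$ is supported in $J$, it maps $\mathfrak M$ into $K$, and hence $\mathfrak M^\omega$ into $K^\omega$.

Choose a smooth $f$, supported in a closed arc $J_0$ shorter than $J$, and an element $a\in\mathfrak M$, such that
$$
\xi=f(U)(a-E_Ka)\neq0 .
$$
Then $\xi\in\mathfrak M\cap\mathcal H_c$. The set $O=\{\zeta:\zeta J_0\subset J\}$ is open and nonempty.

Let $z$ be a central eigenoperator with eigenvalue $\zeta\in O$. Choose $g$ supported in $J$ and equal to $1$ on $\zeta J_0$. Then $g(U)(z\xi)=z\,g(\zeta U)\xi=z\xi$. Thus
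$$
z\xi\in K^\omega\quad\text{whenever the eigenvalue of $z$ lies in } O. \tag{10}
$$
In particular $\xi^*\xi\in K^\omega\cap\mathfrak M=K$, so the support projection $p$ of $\xi^*\xi$ belongs to $K$.

Fix one such pair $z,\zeta$. For large $m$ there is an $m$-th root $\zeta_1$ of $\zeta$ so close to $1$ that $\zeta\zeta_1\in O$. Let $y$ be a central eigenoperator with eigenvalue $\zeta_1$. By (10),
$$
y\,\xi^*\xi=(z\xi)^*(zy\xi)\in K^\omega .
$$
Multiplying by $(\xi^*\xi+\eta)^{-1}\in K$ and letting $\eta\to0$, we get $yp\in K^\omega$. Hence $y^mp\in K^\omega$. Applying (10) to $y^m$, we conclude that
$$
\xi=(y^m\xi)(y^mp)^*\in K^\omega\cap\mathfrak M=K .
$$
This contradicts $0\ne\xi\in\mathcal H_c$. $\blacksquare$

### 4.5 Proof of Theorem 2.4(c)

If $\mu$ looked atomic at the scale $1/M$, then the first $2M$ periods would linearly predict a much longer stretch of the orbit. That stretch would stay inside the light cone of the first $2M$ periods, which (6) forbids. We now make this quantitative.

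Fix integers $w>2\Gamma/\lambda$ and $A\ge\max\{1,8w\log d/\iota\}$. Put $s=\sqrt{c/72}$ and $L=\pi^2/\sqrt s$. For a large integer $M$, let
$$
\ell=\frac LM,\qquad \rho=\frac{s}{AM},\qquad
G=\big\{\theta:\ \mu(\Delta(\theta,\ell))\le(1+s^2)\,\mu(\Delta(\theta,\rho))\big\}.
$$
We claim that
$$
\mu(\mathbb T\setminus G)\ge c/18\qquad\text{for all large } M. \tag{11}
$$

Let $\{\theta_j\}$ be a maximal subset of $G$ with mutual distances at least $\ell$. The arcs $\Delta(\theta_j,\ell)$ cover $G$, and the arcs $\Delta(\theta_j,\rho)$ are disjoint. If $W$ is the union of the latter, then by the definition of $G$,
$$
\mu(\mathbb T\setminus W)\le\mu(\mathbb T\setminus G)+s^2 .
$$

The function $F(\theta)=\big(\sin(M\theta/2)/(M\sin(\theta/2))\big)^2$ is a trigonometric polynomial of degree $M-1$. For $|\theta|\le\pi$ it satisfies
$$
0\le F\le1,\qquad 1-F(\theta)\le M|\theta|,\qquad F(\theta)\le\pi^2/(M\theta)^2 .
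$$
For $0\le t<AM$, define
$$
p_t(\theta)=\sum_je^{i(t-M)\theta_j}F(\theta-\theta_j).
$$
At any $\theta$, all terms except the one with the nearest centre contribute at most
$$
2\sum_{i\ge1}\frac{\pi^2}{L^2(i-\frac12)^2}=\frac{\pi^4}{L^2}=s .
$$
So $|p_t|\le2$ everywhere, and on $W$ we have $|p_t(\theta)-e^{i(t-M)\theta}|\le AM\rho+M\rho+s\le3s$. It follows that
$$
\frac1{N^2}\sum_k\big\|\big(U^t-U^Mp_t(U)\big)e_k\big\|_2^2
=\int|e^{i(t-M)\theta}-p_t|^2\,d\mu\ \le\ 18s^2+9\mu(\mathbb T\setminus G).
$$

The operator $U^Mp_t(U)$ is a linear combination of $U,\dots,U^{2M-1}$ with coefficients of modulus at most $2$. By (4) and the choice of $w$, the norm of $(1-E_{wM})U^Mp_t(U)e_k$ tends to zero as $M\to\infty$, uniformly in $t$. By the choice of $A$, inequality (6) applies with $B=C_{wM}$ and $n=AM$. Therefore
$$
c\le c/4+9\mu(\mathbb T\setminus G)+o(1),
$$
which proves (11).

Now fix an integer $q\ge LA/s$ and take $M=q^j$. Denote the corresponding objects by $\ell_j,\rho_j,G_j$. Since $\ell_{j+1}\le\rho_j$,
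$$
\mu(\Delta(\theta,\ell_{j+1}))\le(1+s^2)^{-1}\mu(\Delta(\theta,\ell_j))\qquad\text{for }\theta\notin G_j .
$$
Let $\phi_m(\theta)$ be the fraction of indices $j\le m$ for which $\theta\notin G_j$. By (11) and the reverse Fatou lemma, $\int\limsup_m\phi_m\,d\mu\ge c/18$. Hence $\limsup_m\phi_m\ge c/36$ on a set of measure at least $c/36$. On this set the assertion holds with
$$
\delta=\frac{c\,\log(1+s^2)}{36\log q}. \qquad\blacksquare
$$

## 5 Entropy estimates and proof of the commutator estimate

In this section $B\subset\mathfrak M$ is an arbitrary finite-dimensional subalgebra. Entropies are evaluated in the state (7), and $S(X|Y)=S(XY)-S(Y)$. We use the following standard facts about finite systems, for a matrix factor $X$.

* $|S(X|Y)|\le\log|X|$.
* $S(X|YZ)\le S(X|Y)$, and mutual information does not increase under a channel applied to one party. These are forms of strong subadditivity [LR].
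* If two states satisfy $\frac12\|\sigma-\sigma'\|_1\le s\le1$, then their values of $S(X|Y)$ differ by at most $2s\log|X|+(1+s)\log(1+s)-s\log s$ [Win].

Using $\log(1+x)\le\sqrt x$, the last bound is at most
$$
2s\log|X|+2\sqrt s . \tag{12}
$$
By the first fact, the bound (12) also holds for $s>1$. None of these estimates involves the size of $Y$.

Fix $r$, and write $C=C_r$ and $N=|C|$. The *defect* of $B$ is
$$
\chi(B)=2\log N-I(B:C)=\log N+S(C|B).
$$

**Lemma 5.1.** *For every matrix factor $X\subset C$,*
$$
2\log|X|-\chi(B)\ \le\ I(B:X\vee R_r)-I(B:R_r)\ \le\ 2\log|X| .
$$

*Proof.* By Proposition 3.1(c), we may replace $R_r$ by $Q=\mathfrak A_{(r,m]}$. The trace is a product state on $X\otimes Q$, so
$$
I(B:X\vee Q)-I(B:Q)=\log|X|-S(X|BQ). \tag{13}
$$
This gives the upper bound. For the lower bound, write $C=X\otimes X'$. Then
$$
S(X|BQ)\le S(X|B)=S(C|B)-S(X'|XB)\le S(C|B)+\log|X'|=\chi(B)-\log|X| . \qquad\blacksquare
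$$

The next lemma is the quantum Fano inequality of [Sch], in our setting.

**Lemma 5.2.** $\chi(B)\le2\log(2N)\sqrt{\varepsilon_0(B)}$.

*Proof.* The map $E_B:C^{\rm op}\to B^{\rm op}$ is unital and completely positive. Composing $\sigma$ with it gives the state
$$
\sigma'(a^{\rm op}\otimes a')=\tau\big(a'E_B(a)\big)\qquad\text{on }C^{\rm op}\otimes C,
$$
whose marginals are tracial. Hence $I(B:C)\ge2\log N-S(\sigma')$, that is, $\chi(B)\le S(\sigma')$.

The element $P=N^{-2}\sum_k(e_k^*)^{\rm op}\otimes e_k$ acts on $L^2(C)$ as $a\mapsto\tau(a)1$. It is therefore a projection of rank one. Writing $\varepsilon=\varepsilon_0(B)$, we have
$$
\sigma'(P)=N^{-2}\sum_k\|E_Be_k\|_2^2=1-\varepsilon .
$$
Pinching with $P$ and $1-P$ does not decrease the entropy. So $S(\sigma')\le h(\varepsilon)+\varepsilon\log(N^2-1)$, where $h$ is the binary entropy. Finally, $h(\varepsilon)\le2\sqrt\varepsilon\log2$. $\blacksquare$

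**Lemma 5.3.** *Let $X\subset C$ be a matrix factor, let $v\in C$ be unitary, and put $s=\|v-1\|_2$. Then*
$$
\big|I(B:vXv^*\vee R_r)-I(B:X\vee R_r)\big|\le2s\log|X|+2\sqrt s .
$$

*Proof.* Again replace $R_r$ by $Q=\mathfrak A_{(r,m]}$, and identify $vXv^*$ with $X$. Since $v$ commutes with $Q$, the two states on $B^{\rm op}\otimes X\otimes Q$ are
$$
\tau(xqb)\qquad\text{and}\qquad\tau(v\,xq\,v^*b).
$$
They are the vector states of the unit vectors $1$ and $v^*$ in $\mathcal H$. Half their distance in trace norm is thus at most $s$. Now apply (13) and (12). $\blacksquare$

*Proof of Proposition 3.2.* Suppose first that $u=1$, and take $r=r_0$. Then $\alpha(R)=D\vee R_r$ and $R=\mathfrak A_{(0,r]}\vee R_r$. Apply Lemma 5.1 to $X=D$ and to $X=\mathfrak A_{(0,r]}$, and subtract. This gives
$$
\big|I(B:\alpha(R))-I(B:R)-2\operatorname{ind}\alpha\big|\le\chi(B), \tag{14}
$$
and Lemma 5.2 yields (8) with $\kappa=0$.

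For general $u$, let $f(r)=\|u-E_ru\|_2$. This function is nonincreasing and summable, so
$$
\sum_j2^jf(2^j)<\infty\qquad\text{and}\qquad\sum_j\sqrt{f(2^j)}<\infty . \tag{15}
$$
Write $y=E_{2^j}u$ in polar form, $y=u_j|y|$, with $u_j\in C_{2^j}$ unitary. Since $\|y\|\le1$,
$$
\|y-u_j\|_2^2=\tau\big((1-|y|)^2\big)\le1-\|y\|_2^2=f(2^j)^2 .
$$
As $u-y$ is orthogonal to $C_{2^j}$, it follows that $\|u-u_j\|_2\le\sqrt2\,f(2^j)$.

For $2^j\ge r_0$, put $P_j=u_j(D\vee R_{r_0})u_j^*$. Then
$$
P_j=D_j\vee R_{2^j},\qquad D_j=u_j\big(D\vee\mathfrak A_{(r_0,2^j]}\big)u_j^*\subset C_{2^j},
$$
and $\log|D_j|-\log|\mathfrak A_{(0,2^j]}|=\operatorname{ind}\alpha$.

We have $P_{j+1}=v_jP_jv_j^*$, where $v_j=u_{j+1}u_j^*\in C_{2^{j+1}}$ and $\|v_j-1\|_2\le3f(2^j)$. Lemma 5.3, applied in the block $C_{2^{j+1}}$, gives
$$
|I(B:P_{j+1})-I(B:P_j)|\le6\cdot2^{j+2}f(2^j)\log d+2\sqrt{3f(2^j)} .
$$
Moreover, $I(B:P_j)\to I(B:\alpha(R))$ by (1) and Proposition 3.1(c), because $u_j\to u$ in $\mathcal H$. By (15), there is therefore a $j$, independent of $B$, such that
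$$
|I(B:\alpha(R))-I(B:P_j)|\le\kappa .
$$
Take $r=2^j$. The argument leading to (14) applies with $P_j$ in place of $\alpha(R)$, and (8) follows from Lemma 5.2. $\blacksquare$

## 6 Proofs of the remaining propositions

*Proof of Proposition 2.1(a).* Let $\beta$ have range $r$. If $a$ and $b$ sit at sites more than $r$ apart, then $[\beta^{-1}(a),b]=\beta^{-1}([a,\beta(b)])=0$. So $\beta^{-1}$ also has range $r$, and
$$
R_r\subset\beta(R)\subset C_r\otimes R_r .
$$

Put $D=\beta(R)\cap C_r$. Let $y=\sum_ke_k\otimes y_k\in\beta(R)$ and $q\in R_r$. Average $yq$ over conjugation by the unitaries of $\mathfrak A_{(r,m]}$, and let $m\to\infty$. This shows that $\sum_k\tau(y_kq)\,e_k\in D$. Since $q$ is arbitrary, $y\in D\otimes R_r$.

Hence $\beta(R)=D\vee R_r$, and $D$ is a factor because $\beta(R)$ is one. After grouping the sites into cells of length $r$, the algebra $D$ is the support algebra used in [GNVW], where the index is defined as $|D|/|\mathfrak A_{(0,r]}|$ and shown to be independent of the cut. $\blacksquare$

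*Proof of Proposition 2.1(b).* Let $V(s)\in\mathfrak A$ be the sum of the terms of $H(s)$ that cross the cut, and let $\gamma_s^0$ be the evolution generated by the other terms. Clearly $\gamma^0_s(R)=R$.

We use the Lieb–Robinson bound in the following form [NSY]. There are constants $k,\lambda>0$, depending only on the decay bound for $\Phi$, such that
$$
\|[\gamma_s(a),b]\|\le k\|a\|\|b\|\sum_{x\in X,\,y\in Y}e^{-2\lambda|x-y|}
$$
for $0\le s\le1$, disjoint sets $X,Y$, and $a\in\mathfrak A_X$, $b\in\mathfrak A_Y$. The same bound holds for $\gamma^0_s$. Averaging over the unitaries outside $(-\ell,\ell]$, we obtain
$$
\|(1-E_\ell)\vartheta(a)\|\le k'e^{-2\lambda(\ell-\rho)}\|a\|,\qquad a\in C_\rho,\quad \ell\ge\rho, \tag{16}
$$
for $\vartheta=\gamma_s$ and $\vartheta=\gamma^0_s$. Since $\beta$ has finite range, (16) also holds for $\vartheta=\alpha$, with a larger $k'$.

Let $W_s=\gamma_s^0(V(s))$, and let $v_s$ solve $\partial_sv_s=iv_sW_s$ with $v_0=1$. Then $\gamma_s=\operatorname{Ad}v_s\circ\gamma^0_s$. By (16) and the decay of $\Phi$, the norm $\|W_s-E_\ell W_s\|$ is exponentially small in $\ell$. By Duhamel's formula, $v_1$ is exponentially close to the unitary in $C_\ell$ generated by $E_\ell W_s$. Therefore
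$$
\alpha(R)=\beta(v_1)\,\beta(R)\,\beta(v_1)^* ,
$$
and (A) holds with $u=\beta(v_1)$ and with the algebra $D$ of part (a). All constants are independent of the cut.

To prove (4), define
$$
\|a\|_\lambda=\|a\|+\sup_{\ell\ge0}e^{\lambda\ell}\|a-E_\ell a\|,
$$
where $E_0=\tau$. Write $a=\tau(a)+\sum_{\rho\ge1}a_\rho$, with $a_\rho=(E_\rho-E_{\rho-1})a\in C_\rho$. Then $\|a_\rho\|\le2e^{-\lambda(\rho-1)}\|a\|_\lambda$.

Apply (16) to the terms with $\rho\le\ell$, and the trivial bound $2\|a_\rho\|$ to the others. Summing the two geometric series gives $\|\alpha(a)\|_\lambda\le e^\Gamma\|a\|_\lambda$ for some $\Gamma>0$. Since $\|a\|_\lambda\le3e^{\lambda\rho}\|a\|$ for $a\in C_\rho$, iteration yields (4). $\blacksquare$

*Proof of Proposition 2.5.* We use the following theorem of Kishimoto [Kis].

> Let $\alpha_1,\alpha_2$ be automorphisms of a UHF algebra $\mathfrak A$, all of whose nonzero powers are outer on the weak closure in the tracial representation. Then there are a unitary $u\in\mathfrak A$ and an automorphism $\vartheta$ of $\mathfrak A$ with $\operatorname{Ad}u\circ\alpha_1=\vartheta\circ\alpha_2\circ\vartheta^{-1}$.

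Take $\alpha_1=S$ and $\alpha_2=\bigotimes_x\operatorname{Ad}\operatorname{diag}(1,e^{i\varphi})$, with $\varphi/2\pi$ irrational. Let $s_x^+$ be the spin raising operator at the site $x$. An inner automorphism of $\mathfrak M$ moves $s_x^+$ by an amount that tends to zero in $\|\cdot\|_2$ as $x\to\infty$. No nonzero power of $\alpha_1$ or $\alpha_2$ has this property, so the theorem applies.

The automorphism $\alpha_2$ has l-bits, namely the single-site algebras with their diagonals, and its Floquet operator has an orthonormal basis of eigenvectors. Both properties are preserved under conjugation by $\vartheta$. $\blacksquare$
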